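\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\ensuremath{\mathcal{L}}}
\newcommand{\M}{\ensuremath{\mathcal{M}}}
\newcommand{\N}{\ensuremath{\mathcal{N}}}
\newcommand{\A}{\ensuremath{\mathcal{A}}}
\renewcommand{\O}{\ensuremath{\mathcal{O}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Exceptional collections on fake quadrics from multiple fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

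\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Shabalin that four families of surfaces isogenous to a product with $p_g=q=0$ carry exceptional collections of four line bundles with quasiphantom complements. Three of the families are handled by a single argument, in which the main vanishing comes from comparing five subspaces of a two-dimensional vector space. The fourth is handled by a parity count.
\end{abstract}

\maketitle

\section{Introduction}

The first quasiphantom category was found by B\"ohning, Graf von Bothmer and Sosna \cite{BBS} on the classical Godeaux surface. Many later examples live on surfaces isogenous to a higher product. By such a surface we mean a quotient $S=(C_1\times C_2)/G$, where $C_1,C_2$ are smooth projective complex curves of genus at least $2$ and the finite group $G$ acts faithfully on each curve and freely on the product. Those with $p_g=q=0$ fall into 12 families \cite{bcg}. Exceptional collections of maximal length on them were found by Galkin and Shinder \cite{GS} and Lee \cite{lee1,lee2} for abelian $G$, by Kim, Kim and Lee \cite{KKL} for $|G|=32$, and by Lee and Shabalin \cite{LS} in the following four cases.

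\begin{theorem}[Lee--Shabalin]\label{main}
Let $G$ be $D_4\times\Z/2$, $S_4$, $S_4\times\Z/2$ or $(\Z/4\times\Z/2)\rtimes\Z/2$. Every surface $S=(C_1\times C_2)/G$ isogenous to a higher product with $p_g=q=0$ has an exceptional sequence of four line bundles. This length is maximal, and the orthogonal complement of the sequence is a quasiphantom category.
\end{theorem}

Our purpose is to simplify the proof. In \cite{LS} the sequence is built from an invariant acyclic line bundle on $C_1$ and an equivariant acyclic line bundle on $C_2$. Most of the effort goes into the second one. For the first three groups $C_2$ has genus $9$, $13$ and $25$, and each case has its own argument, based on explicit monodromy, intermediate quotient curves and Beauville's results \cite{beauville} on theta characteristics.

For these groups we do not look for an acyclic bundle on $C_2$ at all. It is enough to have an acyclic divisor on $S$ supported in the fibers of $S\to C_2/G$. This fibration has six double fibers $2F_1,\dots,2F_6$, and $|K_S+F_6|$ is a pencil. No member of the pencil contains all of $F_1,\dots,F_5$, so some two of them, say $F_1$ and $F_2$, lie in no common member. Then $F_1+F_2-F_6$ is acyclic. The structure of $G$ plays no role in this argument, which is the main new point (Lemma \ref{pencil}). For the fourth group, a parity count replaces the passage to quotient curves.

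Several ingredients come from earlier work. The shape of the sequence and the use of invariant bundles that need not be equivariant are due to \cite{lee2,LS}. Our divisors have the same form as those of \cite{LS}, and what changes is how their properties are proved. Vanishing on $S$ rather than on a curve is also used in \cite{KKL}, where it is checked by a computer calculation with characters. That paper also finds an invariant theta characteristic from the action of a $2$-group on a set of odd size, as we do in Lemma \ref{genus3}. Eigenfunctions of an abelian group, which appear in Lemma \ref{parity}, are used for a similar purpose in \cite{lee2}.

We now fix terminology and notation.

\begin{definition}
(1) Objects $\mathcal E_1,\dots,\mathcal E_n$ of $D^b(S)$ form an exceptional sequence if $\Hom^*(\mathcal E_i,\mathcal E_i)=\C$ for all $i$ and $\Hom^*(\mathcal E_i,\mathcal E_j)=0$ for $i>j$.

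(2) An admissible subcategory of $D^b(S)$ is a quasiphantom if its Hochschild homology is zero and its Grothendieck group is finite \cite[Definition 1.8]{GO}.
\end{definition}

A line bundle, or a divisor defining it, is \emph{acyclic} if all its cohomology vanishes. On a curve of genus $g$ this means that it has degree $g-1$ and no sections. A line bundle $\L$ is \emph{$G$-invariant} if $\gamma^*\L\cong\L$ for all $\gamma\in G$.

We write $p\colon C_1\times C_2\to S$ for the \'etale quotient map and $f\colon S\to C_2/G$ for the projection. A divisor on $S$ is \emph{vertical} if it is supported in fibers of $f$. If a point of $C_2$ has stabilizer $H$ and orbit $E$, the corresponding fiber of $f$ is $|H|\cdot F$, where $F\cong C_1/H$ and $p^*F=C_1\times E$. Here $H$ is cyclic and acts freely on $C_1$.

As $q=0$, both curves $C_i/G$ are rational. The \emph{type} of $C_i\to\P^1$ is the list of the orders of the stabilizers over its branch points. From the classification we need only the following.

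\begin{proposition}[{\cite[Section 3]{bcg}}]\label{types}
Let $p_g(S)=q(S)=0$. If $G$ is $D_4\times\Z/2$, $S_4$ or $S_4\times\Z/2$, then, after possibly exchanging the factors, $C_1$ has genus $3$ and $C_2\to\P^1$ has type $(2,2,2,2,2,2)$. If $G=(\Z/4\times\Z/2)\rtimes\Z/2$, the group $G(16)$ of \cite{bcg}, then both curves have genus $5$ and both coverings have type $(2,2,4,4)$.
\end{proposition}

\section{Invariant line bundles and exceptional sequences}

Let $S$ be any surface isogenous to a higher product with $p_g=q=0$. The first lemma is a variant of the criterion of \cite{LS}. Its descent step is obtained there from \cite[Proposition 2.2]{dolgachev}; we derive it directly from Tsen's theorem.

\begin{lemma}\label{collection}
Assume that $C_1$ has a $G$-invariant acyclic line bundle $\L$ and that $S$ has an acyclic vertical divisor $N$. Then for some divisor $L$ on $S$ the sequence
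$$
\O(L+N),\quad \O(L),\quad \O(N),\quad \O
$$
is exceptional.
\end{lemma}

\begin{proof}
Let $k=\C(C_2/G)$ and $k'=\C(C_2)$, and let $X$ be the generic fiber of $f$. Then $X_{k'}=C_1\times\operatorname{Spec}k'$, with $G=\operatorname{Gal}(k'/k)$ acting diagonally. The class of $\L_{k'}$ is Galois invariant. The obstruction to descending it to $X$ lies in $H^2(G,k'^\times)\subset\operatorname{Br}(k)$, and $\operatorname{Br}(k)=0$ by Tsen's theorem. So $\L_{k'}$ comes from a divisor on $X$, and we let $L$ be its closure in $S$. The bundles $p^*\O(L)$ and $\L\boxtimes\O$ agree on the generic fiber of $C_1\times C_2\to C_2$, hence $p^*\O(L)\cong\L\boxtimes\M$ for a line bundle $\M$ on $C_2$.

Since $N$ is vertical, $p^*\O(N)\cong\O\boxtimes\N$ for a line bundle $\N$ on $C_2$. For every integer $m$ the K\"unneth formula gives
$$
H^*(S,L+mN)\subset H^*(C_1,\L)\otimes H^*(C_2,\M\otimes\N^{m})=0 .
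$$
The groups $\Hom^*$ from a later term of the sequence to an earlier one are the cohomology groups of $N$, $L-N$, $L$ and $L+N$, so they vanish. Each term is exceptional because $p_g=q=0$.
\end{proof}

The remaining assertions of Theorem \ref{main} follow by a standard argument (compare \cite{GS}), which we include for completeness.

\begin{lemma}\label{phantom}
An exceptional sequence on $S$ has length at most $4$. If its length is $4$, its orthogonal complement $\A$ is a quasiphantom category and $K_0(\A)\cong\operatorname{Tors}\Pic(S)$.
\end{lemma}

\begin{proof}
As for any \'etale quotient of a product of curves, the Euler number of $S$ is $4\chi(\O_S)$, which equals $4$. So $\dim H^*(S,\C)=4$, and $\Pic(S)\cong H^2(S,\Z)$ has rank $2$. By Kimura's theorem \cite{kimura}, a surface with $p_g=q=0$ which is the image of a product of curves has $CH_0\cong\Z$. The kernel of the surjection $(\operatorname{rk},\det)\colon K_0(S)\to\Z\oplus\Pic(S)$ is generated by the classes of points, and thus by a single class with $\chi=1$. Therefore $(\operatorname{rk},\det,\chi)$ is an isomorphism
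$$
K_0(S)\cong\Z\oplus\Pic(S)\oplus\Z\cong\Z^4\oplus\operatorname{Tors}\Pic(S).
$$
Both $K_0$ and Hochschild homology are additive in semiorthogonal decompositions (see \cite[Theorem 7.3]{kuznetsov} for the latter). For a sequence of length $n$ we get $K_0(S)\cong\Z^n\oplus K_0(\A)$ and $HH_*(S)\cong\C^n\oplus HH_*(\A)$. Finally, $\dim HH_*(S)=\dim H^*(S,\C)=4$ by the Hochschild--Kostant--Rosenberg theorem. All the claims follow.
\end{proof}

The group $\operatorname{Tors}\Pic(S)$ contains $\Hom(G,\C^\times)$, so $\A\neq0$ for the groups of Theorem \ref{main}. It remains to find $\L$ and $N$.

\section{Cases $G=D_4\times\Z/2$, $S_4$ and $S_4\times\Z/2$}

By Proposition \ref{types}, $f$ has six double fibers $2F_1,\dots,2F_6$. Each $F_i$ is the quotient of the genus $3$ curve $C_1$ by a free involution, so it has genus $2$. We have $F_i\cdot F_j=0$ for all $i,j$, and $K_S\cdot F_i=2$ by adjunction.

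\begin{lemma}\label{pencil}
After renumbering $F_1,\dots,F_5$, the divisor $N=F_1+F_2-F_6$ is acyclic.
\end{lemma}

\begin{proof}
Since $H^0(K_S)=H^1(K_S)=0$, restriction to $F_6$ gives
$$
V:=H^0(S,K_S+F_6)\cong H^0(F_6,K_{F_6})\cong\C^2 .
$$
For $1\le i\le5$ let $V_i\subset V$ consist of the sections vanishing on $F_i$. On every curve $\{x\}\times C_2$, the divisor $p^*F_i$ has degree $|G|/2$, and $p^*K_S$ has degree $\deg K_{C_2}=|G|$ by the Hurwitz formula. So $p^*(K_S+F_6-F_1-\dots-F_5)$ has degree $-|G|$ on all these curves and has no sections. This says that
$$
V_1\cap\dots\cap V_5=0 .
$$
As $\dim V=2$, either some $V_i$ is zero or two of the $V_i$ are distinct lines. In both cases we can renumber so that $V_1\cap V_2=0$. By Serre duality,
$$
h^2(N)=h^0(K_S+F_6-F_1-F_2)=0 .
$$

A section of $\O(N)$ is a rational function which has at most simple poles along $F_1$ and $F_2$, has no other poles, and vanishes on $F_6$. It is constant on the general fiber of $f$, so it is pulled back from $\P^1$, and a pole along $F_1$ or $F_2$ would have even order. Hence it has no poles, and being constant it is zero. Thus $h^0(N)=0$.

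By Riemann--Roch, $\chi(N)=1+\frac12(N^2-K_S\cdot N)=0$, so $h^1(N)=0$ as well.
\end{proof}

\begin{lemma}\label{genus3}
The curve $C_1$ has a $G$-invariant acyclic line bundle.
\end{lemma}

\begin{proof}
We first recall the classical reason why $C_1$ is hyperelliptic. The \'etale double covering $C_1\to F_1$ is defined by a nonzero $2$-torsion class, which in genus $2$ is a difference $w-w'$ of Weierstrass points. So the covering is obtained by adjoining a square root of a function with divisor $2w-2w'$, and this root has degree $2$ on $C_1$.

The group $G$ preserves the hyperelliptic class $h$ and the set $W$ of the eight Weierstrass points of $C_1$. We claim that it also preserves an unordered partition $W=T\sqcup T'$ into two sets of four. There are $\frac12\binom84=35$ such partitions, so the $2$-group $D_4\times\Z/2$ fixes one. For the other two groups, let $G$ act on the hyperelliptic quotient $\P^1$. The kernel is central of order at most $2$, and $S_4\times\Z/2$ does not embed in $PGL_2(\C)$, so in both cases the image is $S_4$. It acts as the rotation group of a cube, with orbits of sizes $6$, $8$, $12$ and $24$. Hence $W$ is the set of vertices of the cube, and the two inscribed tetrahedra give the partition.

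Write $C_1$ as $v^2=a(u)b(u)$, where the quartics $a$ and $b$ vanish on $T$ and $T'$. Then $\dv(v/b)=T-T'$, so the line bundle $\L=\O(T-h)$ of degree $2$ is $G$-invariant. If $T=w_1+\dots+w_4$, then $\L\cong\O(w_1+w_2+w_3-w_4)$. An effective canonical divisor is a sum of two hyperelliptic fibers, so it cannot contain three distinct Weierstrass points. Riemann--Roch now gives $h^0(w_1+w_2+w_3)=1$, and therefore $h^0(\L)=0$.
\end{proof}

Together with Lemmas \ref{collection} and \ref{phantom}, these two lemmas prove the following.

\begin{theorem}
Theorem \ref{main} holds for $G=D_4\times\Z/2$, $S_4$ and $S_4\times\Z/2$.
\end{theorem}

The same proof covers the family with $G=(\Z/2)^3$ treated in \cite{lee2}. There too $G$ is a $2$-group, $C_1$ has genus $3$ and $C_2\to\P^1$ has type $(2,2,2,2,2,2)$.

\section{Case $G=(\Z/4\times\Z/2)\rtimes\Z/2$}

Here
$$
G=\la x,y,z\mid x^4=y^2=z^2=[x,y]=[y,z]=1,\ z^{-1}xz=xy\ra .
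$$
The center is $Z=\la x^2,y\ra$, and $G/Z\cong(\Z/2)^2$. The elements of $xZ$ have square $x^2$ and those of $xzZ$ have square $x^2y$. The coset $zZ$ consists of the two conjugacy classes $\{z,yz\}$ and $\{x^2z,x^2yz\}$. All involutions lie in the subgroup $A=Z\cup zZ\cong(\Z/2)^3$.

Let $C$ be either of the two curves. Let $E_1,\dots,E_4$ be the reduced fibers of $C\to\P^1$ over the branch points; their degrees are $8,8,4,4$. The local monodromies $t_1,\dots,t_4$ have orders $2,2,4,4$, generate $G$ and have product $1$. Each $t_i$ fixes a point of $E_i$.

\begin{lemma}\label{conj}
We have $t_3^2=t_4^2$, and $t_1$ is conjugate to $t_2$.
\end{lemma}

\begin{proof}
The action on $C_1\times C_2$ is free, so no nontrivial conjugacy class has fixed points on both curves. On each curve at least one of $x^2$ and $x^2y$ has fixed points, namely $t_3^2$. Hence exactly one does, and $t_3^2=t_4^2$. It follows that $t_3Z=t_4Z$, and then $t_1Z=t_2Z$ because the product of the $t_i$ is $1$. Since the $t_i$ generate $G/Z$, the involutions $t_1,t_2$ are not central, so they lie in $zZ$. Thus on each curve at least one of the two classes in $zZ$ has fixed points. Again exactly one does, and it contains $t_1$ and $t_2$.
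\end{proof}

\begin{lemma}\label{parity}
The $G$-invariant divisor $E_1-E_3$ on $C$ is acyclic.
\end{lemma}

\begin{proof}
Its degree is $4=g(C)-1$. Suppose that $H^0(C,E_1-E_3)\ne0$. The abelian group $A$ has an eigenfunction $\phi$ in this space, and $D=E_1-E_3+\dv\phi$ is an effective $A$-invariant divisor of degree $4$.

If an involution $\sigma\in A$ fixes a point $P$, it acts by $-1$ on the cotangent line at $P$, so $\sigma^*\phi=(-1)^{\ord_P\phi}\phi$. Hence the order of $\phi$ has the same parity at all fixed points of $\sigma$. By Lemma \ref{conj}, $t_1$ fixes a point of $E_1$ and a point of $E_2$. The multiplicities of $D$ at these two points have opposite parity, so $D$ meets $E_1\cup E_2$. In the same way, $t_3^2$ fixes a point of $E_3$ and a point of $E_4$, so $D$ meets $E_3\cup E_4$.

Therefore $D$ contains two distinct $A$-orbits. Stabilizers are cyclic, so every orbit of $A\cong(\Z/2)^3$ has at least four points. This gives $\deg D\ge8$, a contradiction.
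\end{proof}

Take $\L=\O(E_1-E_3)$ on $C_1$. Let $N=F_1-F_3$, where $F_i$ is the reduced fiber of $f$ corresponding to $E_i\subset C_2$. Then $p^*\O(N)=\O\boxtimes\O(E_1-E_3)$, so $N$ is acyclic by the K\"unneth formula. Lemmas \ref{collection} and \ref{phantom} now give the last case.

\begin{theorem}
Theorem \ref{main} holds for $G=(\Z/4\times\Z/2)\rtimes\Z/2$.
\end{theorem}

\end{document}
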